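\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{0.5em}{\thmnote{#3}}
\theoremstyle{named}
\newtheorem*{namedtheorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathrm O}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{Dirac structures in every homotopy class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, over a connected compact manifold with non-empty boundary, every Lagrangian subbundle of an exact Courant algebroid is homotopic to a Dirac structure. Over a closed manifold the same therefore holds in the complement of a point. We also show that, on a closed manifold, twice any class in $KO^{-1}$ is the stable class of a Dirac structure with compact leaves. In particular, Bott's obstruction to integrability has no counterpart for Dirac structures. The proofs place compactly supported Dirac structures along immersed submanifolds and multiply them where the submanifolds cross.
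\end{abstract}

\section{Introduction}

A basic question about an integrability condition is whether it restricts the homotopy class of the underlying algebraic structure. For symplectic forms on open manifolds it does not, by Gromov's theorem \cite{Gromov}. For plane fields it does: Bott \cite{Bott} found an obstruction, and Haefliger \cite{Haefliger} and Thurston \cite{Thurston} reduced the problem to a lifting problem for a classifying space. Regular Poisson structures on open manifolds were treated by Bertelson \cite{Bertelson} and by Fernandes and Frejlich \cite{FF}.

Dirac structures \cite{Courant,SW} include closed $2$-forms, foliations and Poisson structures. For them the question reads:

\begin{namedtheorem}[Dirac Existence Problem]
Let $H$ be a closed $3$-form on a manifold $M$. Is every Lagrangian subbundle of $TM\oplus T^*M$ homotopic, through Lagrangian subbundles, to an $H$-twisted Dirac structure?
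\end{namedtheorem}

Lagrangian subbundles are the same as orthogonal automorphisms of $TM$, so each has a \emph{stable class} in $KO^{-1}(M)=[M,\OO]$. Graphs of bivectors all lie in one homotopy class, and so do graphs of $2$-forms. When the leaves have constant dimension, the stable class has order at most two. Hence the results above do not reach most homotopy classes, where the dimension of the leaves has to jump. The topology of Lagrangian subbundles has been used by Alekseev and Meinrenken \cite{AM}, and the related question of when a Dirac structure has an integrable complement is studied in \cite{ARZ}. We know of no earlier general existence result, even for open manifolds. Our main theorem solves the problem for open manifolds of finite type.

\begin{namedtheorem}[Dirac Existence Theorem]
Let $M$ be a connected compact manifold with non-empty boundary and let $H$ be a closed $3$-form on $M$. Every Lagrangian subbundle of $TM\oplus T^*M$ is homotopic to an $H$-twisted Dirac structure.
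\end{namedtheorem}

On a connected closed manifold, every Lagrangian subbundle can thus be made integrable away from one point. We do not know whether the last point can always be filled in, and we do not treat open manifolds of infinite type. For closed manifolds we prove:

\begin{namedtheorem}[Theorem \ref{thm:closed}]
Let $N$ be a closed manifold and $H$ a closed $3$-form on $N$. Every element of $2\cdot KO^{-1}(N)$ is the stable class of an $H$-twisted Dirac structure whose leaves are points and products of $2$-spheres.
\end{namedtheorem}

The starting point is the work of Cavalcanti and M\u{a}rcu\c{t} on compactly supported Poisson structures \cite{CM}. They let a closed $2$-form blow up so quickly that it extends across a hypersurface as a Dirac structure with smaller leaves, and then switch these leaves off with a Casimir function. They also take products of compactly supported structures and patch them into arbitrary manifolds. For Poisson structures the outcome is homotopically trivial. We observe that, applied to a degenerate $2$-form, the same procedure gives a Dirac structure on $\R^3\times\R$ that represents a generator of $\pi_3(\OO)$. This model is placed on the normal bundle of an immersed submanifold. A splitting theorem of Miller \cite{Miller} implies that, together with a simpler model in codimension one, it accounts for all stable classes.

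The difficulty lies in the extra factor $\R$. Each sheet of the immersion needs one direction tangent to itself, and the directions of crossing sheets must commute. We let all sheets share one vector field. This is made possible by an abelian form of the fusion product \cite{AKM,ABM}, which requires the sheets to be ordered. Immersed sheets need not admit an ordering, so we let the order change across auxiliary hypersurfaces.

Section \ref{sec:classes} sets up stable classes. The models are built in Section \ref{sec:ball} and multiplied in Section \ref{sec:products}. Sections \ref{sec:crossings} and \ref{sec:immersions} contain the facts about immersions that we need. The Dirac Existence Theorem is proved in Section \ref{sec:existence}, and closed manifolds are discussed in Section \ref{sec:applications}.

\section{Lagrangian subbundles and stable classes}\label{sec:classes}

For a vector bundle $W$, we write elements of $W\oplus W^*$ as $(w;\lambda)$. Given a metric on $W$, the Lagrangian subbundles are exactly the bundles
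\[L_A=\{(w-Aw;\ w+Aw):w\in W\},\]
where $A$ is an orthogonal automorphism of $W$ \cite{Courant}. Thus $L_1=W^*$ and $L_{-1}=W$. A $2$-form $B$ acts by $e^B(w;\lambda)=(w;\lambda+i_wB)$, and this does not change homotopy classes.

A Lagrangian subbundle $L\subset TM\oplus T^*M$ is an $H$-twisted Dirac structure if a tensor in $\wedge^3L^*$ vanishes. This tensor is the sum of the untwisted one and the restriction of $H$ to the projection $\pr(L)\subset TM$. ``Dirac'' alone means untwisted. We use three standard facts.
\begin{itemize}
\item[(D1)] On a surface, every Lagrangian subbundle is Dirac. Products of Dirac structures, and their pullbacks by submersions, are Dirac.
\item[(D2)] If $L$ contains the conormal bundle of a foliation by surfaces, then $L$ is Dirac for every twist. Indeed, the tensor descends to a bundle of rank two.
\item[(D3)] Applying $e^B$ changes the tensor by $\pm dB|_{\pr(L)}$. So if $L$ is Dirac and some closed form cohomologous to $H$ vanishes on $\pr(L)$, then some $e^BL$ is an $H$-twisted Dirac structure.
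\end{itemize}

Let $p\colon U\to N$ be a local diffeomorphism to a compact manifold. Let $A$ be an orthogonal automorphism of a Euclidean bundle $Q\to U$ that is the identity outside a compact set. Cover that set by finitely many open sets on which $p$ is injective and $Q$ is trivial. Combining the trivialisations with the square roots of a partition of unity gives isometric embeddings $Q_u\to\R^J$, whose images are orthogonal for distinct points of a fibre of $p$. Set
\[p_!A\colon N\to \OO(J),\qquad m\mapsto \bigoplus_{p(u)=m}A_u\ \oplus 1 .\]
The class of $p_!A$ in $[N,\OO]$ is independent of the choices, additive under direct sums, and invariant under compactly supported homotopies of $A$ and regular homotopies of $p$. For $p=\mathrm{id}$ we obtain the \emph{stable class} $[L_A]$.

\begin{lemma}\label{lem:push}
Let $\rho\colon W\to W'$ be a bundle map and $\Lambda\subset W\oplus W^*$ a Lagrangian subbundle with $\Lambda\cap\ker\rho=0$. Then
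\[\rho_*\Lambda=\{(\rho w;\zeta):(w;\rho^*\zeta)\in\Lambda\}\]
is a smooth Lagrangian subbundle with the same stable class as $\Lambda$. Moreover, $w$ is a smooth linear function of the element $(\rho w;\zeta)\in\rho_*\Lambda$.
\end{lemma}

\begin{proof}
Replace $\Lambda$ by the image of $\Lambda\oplus W'^*$ under the shear $(w,w')\mapsto(w,w'+\rho w)$. This changes neither the stable class nor the push-forward, so we may assume that $\rho$ is a projection $W_0\oplus W'\to W'$. Since $\Lambda\cap W_0=0$, the projection $\Lambda\to W_0^*$ is onto. Its kernel is a subbundle of the same rank as $W'$, and it maps isomorphically onto $\rho_*\Lambda$. Now rescale $W_0$ by $t>0$. As $t\to0$, the image of $\Lambda$ converges to $W_0^*\oplus\rho_*\Lambda$.
\end{proof}

\section{Dirac structures with support on the ball}\label{sec:ball}

Let $\nu$ be a Euclidean space that is either one-dimensional, or three-dimensional and oriented. Then $\R\oplus\nu$ is the algebra of complex numbers or of quaternions. Put
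\[q(x)=-\exp(\pi x)\ \text{ for }|x|\le1,\qquad q(x)=1\ \text{ for }|x|\ge 1 .\]
Let $\mu(x)$ be left multiplication by $q(x)$ on $\R\oplus\nu$. When $\dim\nu=3$, let $\mu^{\rm ad}(x)$ be conjugation by $q(x)$ on $\nu$. Both are equivariant under the group $G$, equal to $\OO(1)$ or $\SO(3)$, of isometries of $\nu$ that preserve the given structure. We identify $\R\oplus\nu$ with the tangent space of $\nu\times\R$, with $1=\partial_s$.

\begin{lemma}\label{lem:models}
\begin{itemize}
\item[a)] There is a Dirac structure $L^\nu$ on $\nu\times\R$, invariant under $G$ and under translations in $s$, that equals the cotangent bundle for $|x|\ge1$ and is homotopic to $L_\mu$.
\item[b)] If $\dim\nu=3$, there is a $G$-invariant Dirac structure $L^{\rm ad}$ on $\nu$ that equals the cotangent bundle for $|x|\ge1$ and is homotopic to $L_{\mu^{\rm ad}}$. Its leaves are points and spheres centred at $0$.
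\end{itemize}
The homotopies are equivariant and are constant for $|x|\geq 1$.
\end{lemma}

\begin{proof}
Write $x=rn$ with $|n|=1$. Consider the automorphism that rotates the plane $(\partial_s,n)$ by an angle $\beta(r)$, and the plane $n^\perp\subset\nu$, if present, by an angle $\alpha(r)$. For $\mu$ both angles are $\pi+\pi\min(r,1)$. Choose instead smooth non-decreasing functions with
\[\beta=\begin{cases}\pi,& r\le1/4,\\ 2\pi,& r\ge1/2,\end{cases}\qquad\qquad
\alpha=\begin{cases}\pi,& r\le3/4,\\ 2\pi,& r\ge1,\end{cases}\]
and call the resulting Lagrangian subbundle $L^\nu$. Linear interpolation of the angles gives the homotopy.

If $\dim\nu=1$, then $L^\nu$ is Dirac by (D1). Suppose that $\dim \nu=3$. For $r<1/4$, $L^\nu$ is the tangent bundle. For $0<r<3/4$, it is the pullback of a Lagrangian subbundle on the $(r,s)$-plane, so (D1) applies. For $r>1/2$, it contains $dr$ and $ds$, so (D2) applies.

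For b), rotate $n^\perp$ by an angle that equals $2\pi$ near $r=0$ and $4\pi$ for $r\ge1$, and use (D2).
\end{proof}

\begin{remark}
Part a) is the construction of \cite{CM} in polar form. If $\beta<2\pi$ for $r<1/2$, then in that region $L^\nu$ is the graph of $d(g(r)\,ds)$, for a function $g$ that blows up faster than any power at $r=1/2$. The passage through $r=1/2$ is the Dirac Interpolation Lemma of \cite{CM} for the form $ds$ on $S^2\times\R$. Beyond it the leaves are spheres, and they are switched off by the Casimir function $r$.
\end{remark}

\section{Products}\label{sec:products}

For $i=1,\dots,r$, let $L_i$ be a Dirac structure on $P_i\times\R$ that is invariant under translations in $\R$. We write its elements as $(\xi,c;\alpha,\lambda)$, for the vector $\xi+c\,\partial_s$ and the covector $\alpha+\lambda\,ds$. We want to multiply the $L_i$ while replacing the $r$ copies of $\partial_s$ by vector fields that may be linearly dependent.

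\begin{namedtheorem}[Product Lemma]
Let $v_1,\dots,v_r$ be commuting vector fields on a manifold $Y$, and let $\eps_{ij}=-\eps_{ji}$ be functions on $Y$. Assume that:
\begin{itemize}
\item[1)] $v_l(\eps_{ij})=0$ whenever $i,j,l$ are distinct;
\item[2)] at each point of $Y$, the only $c\in\R^r$ that satisfies $\sum_ic_iv_i=0$, and $c_i\sum_j\eps_{ij}c_j=0$ for all $i$, is $c=0$.
\end{itemize}
Then the following is a Dirac structure on $P_1\times\dots\times P_r\times Y$:
\begin{equation}\label{eq:product}
L=\Big\{\Big(\sum_i(\xi_i+c_iv_i);\ \zeta\Big)\ :\ \Big(\xi_i,c_i;\ \zeta|_{TP_i},\ \zeta(v_i)+\sum_j\eps_{ij}c_j\Big)\in L_i\ \text{ for all }i\Big\}.
\end{equation}
\end{namedtheorem}

\begin{proof}
Let $P=\prod P_i$ and let $\varphi^s$, $s\in\R^r$, be the joint local flow of the $v_i$. Near $s=0$ in $P\times\R^r\times Y$, put
\[\widehat L=e^B\big(L_1\times\dots\times L_r\times T^*Y\big),\qquad B=\sum_{i<j}\eps_{ij}(\varphi^s(y))\,ds_i\wedge ds_j .\]
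By 1), $dB$ vanishes on the slices $y=\mathrm{const}$. These slices contain $\pr(\widehat L)$, so $\widehat L$ is Dirac by (D3).

Consider the submersion $\Psi(x,s,y)=(x,\varphi^s(y))$. At every point, $(d\Psi)_*\widehat L$ is the value of \eqref{eq:product} at the image point. An element of $\widehat L\cap\ker d\Psi$ has $\xi_i=0$, $\sum c_iv_i=0$ and $(0,c_i;0,\sum_j\eps_{ij}c_j)\in L_i$. As $L_i$ is isotropic, $c_i\sum_j\eps_{ij}c_j=0$, so $c=0$ by 2).

By Lemma \ref{lem:push}, $L$ is a smooth Lagrangian subbundle, and each of its sections is $\Psi$-related to a section of $\widehat L$. Related sections have related brackets and equal pairings. Hence $L$ is involutive.
\end{proof}

Where $L_i$ is the cotangent bundle, the index $i$ can be dropped from \eqref{eq:product}. Condition 2) holds if all the $v_i$ equal one nowhere vanishing vector field and $\eps_{ij}=\mathrm{sign}(i-j)$. This is the fusion product mentioned in the introduction.

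\section{The geometry of crossings}\label{sec:crossings}

Let $F\colon X\to N$ be a self-transverse immersion of closed manifolds, where every component of $X$ has positive codimension. Let $\nu$ be its normal bundle. A \emph{tubular structure} consists of a metric on $\nu$ and a local diffeomorphism $p$, from a neighbourhood of the zero section to $N$, that extends $F$ and induces the identity on $\nu$.

Suppose that $m\in N$ has $r$ preimages. A chart $(x_1,\dots,x_r,y)$ centred at $m$, with vector-valued $x_i$, is \emph{adapted} if the following holds near the $i$-th preimage, for each $i$: the map $p$ sends the fibres of $\nu$ to the slices along which only $x_i$ varies, and $x_i\circ p$ is a linear isometry on each fibre. On oriented components of $\nu$ we take this isometry to preserve orientation.

\begin{lemma}\label{lem:charts}
There are a tubular structure, and a vector field $v'$ on $N$ with finitely many zeros, such that every point has an adapted chart in which
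\begin{equation}\label{eq:vprime}
v'=b(y)\cdot\partial_y+\sum_i\big(1+a_i(y)\big)x_i\cdot\partial_{x_i},
\end{equation}
with skew-symmetric matrices $a_i(y)$.
\end{lemma}

\begin{proof}
Let $N_r$ be the submanifold of points with exactly $r$ preimages. We argue by descending induction on $r$. Assume that the data are given near the compact set $N_{>r}$, and that all zeros of $v'$ lie on this set.

Along $N_r$ choose Euclidean subbundles $V_1,\dots,V_r\subset TN$, locally indexed by the branches, with $V_i$ a complement to $TN_r$ in the intersection of the tangent spaces of the other branches. Near $N_r$ choose a connection for which all branches are totally geodesic. Near $N_{>r}$ we also require that the $V_i$ be the fibre directions already given, with their metrics, and that straight lines in the $(x_1,\dots,x_r)$-slices be geodesics. These conditions are convex and can be met in a chart, so a partition of unity meets them globally.

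The exponential map identifies a neighbourhood of $N_r$ with a neighbourhood of the zero section in $V=\bigoplus V_i$. It identifies the $i$-th branch with $\bigoplus_{j\ne i}V_j$. This defines a tubular structure near $N_r$ with adapted charts, which agrees with the previous one near $N_{>r}$.

Near $N_{>r}$, the field $v'$ is the sum of the Euler field of $V$ and an infinitesimal isometry of $V$ that preserves the summands. Extend this isometry over $N_r$, so that the induced vector field on $N_r$ has finitely many zeros, and add the Euler field. Since $1+a_i$ is invertible, there are no zeros near $N_r$ other than those on $N_r$. Shrinking the neighbourhoods completes the step.
\end{proof}

Cover $N$ by finitely many open sets, each relatively compact in an adapted chart. Now rescale the metric on $\nu$ so that the old length $\delta$ becomes the unit, with $\delta$ small. Then $p$ is defined on $U=\{u\in\nu:|u|<4\}$. Over each set of the cover, the points of $U$ correspond to the branches of the chart with $|x_i|<4$. We call a branch \emph{active} at $m$ if $|x_i|\le1$ at $m$.

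\begin{lemma}\label{lem:field}
Let $Z$ be the zero set of $v'$ and let $\mathcal Z$ be a neighbourhood of $Z$. For small $\delta$ the following hold.
\begin{itemize}
\item[a)] There is a vector field $v$ on $N$ with this property. Near each $m\notin\mathcal Z$ there are coordinates $(x_i,z)$, with $i$ running over the branches active at $m$, that are adapted to these branches and in which $v$ is a nowhere vanishing vector field in the variables $z$ alone.
\item[b)] There is a smooth map $\Phi\colon N\to N$, homotopic to the identity, whose differential at each point kills the fibre directions of all active branches.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\chi\colon[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Let $E$ be the Euler field of $\nu$, and put
\[v(m)=v'(m)-\sum_{p(u)=m}\chi(|u|)\,dp(E_u).\]
In an adapted chart, let $z$ consist of $y$ and the $x_j$ that are not active at $m$. Near $m$,
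\[v=\tilde b(z)+\sum_{i\text{ active}}a_i(y)x_i\cdot\partial_{x_i},\qquad
\tilde b=b(y)\cdot\partial_y+\sum_{j\text{ not active}}\big(1-\chi(|x_j|)+a_j(y)\big)x_j\cdot\partial_{x_j}.\]
If $\tilde b$ vanishes at $m$, then $b(y)=0$ and $|x_j|\le3$ for all $j$. In that case $(0,y)\in Z$, and $m\in\mathcal Z$ when $\delta$ is small. Otherwise we can solve $\tilde b(g_i)=-g_ia_i$ locally, for functions $g_i(z)$ with values in the special orthogonal group. Replacing $x_i$ by $g_ix_i$ proves a).

For b), replace each $x_i$ by $(1-\chi(|x_i|))x_i$. These operations are defined by the tubular structure, and they commute, so the resulting map $\Phi$ does not depend on the chart. Replacing $\chi$ by $t\chi$ gives the homotopy.
\end{proof}

\section{Immersions and stable classes}\label{sec:immersions}

A \emph{system of sheets} in a closed manifold $N$ is an immersion $f\colon X\to N$ of a closed manifold, each of whose components has codimension one, or has codimension three and an oriented normal bundle. Applying $\mu$ in the fibres of an immersed tubular neighbourhood $p\colon U\to N$ defines
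\[\theta(f)=[p_!\mu]\in[N,\SO].\]
If all components have codimension three, we define $\theta^{\rm ad}(f)=[p_!\mu^{\rm ad}]$ in the same way.

\begin{proposition}\label{prop:sheets}
For every $a\in[N,\SO]$ there are systems of sheets $f$ and $f'$ with $\theta(f)=a$ and $\theta^{\rm ad}(f')=2a$.
\end{proposition}

The proof begins with a splitting of the kind found by Segal \cite{Segal} and Becker \cite{Becker}, which may be known to topologists. Let $K$ be a Euclidean plane, and regard $x\in\wedge^2K$ as a skew-symmetric endomorphism, normed so that $x^2=-|x|^2$. Put $R(x)=-\exp(\pi x)$ for $|x|\le1$, and $R(x)=1$ otherwise. The map $R$ identifies the Thom space of $\wedge^2K\to\mathrm{Gr}_2(\R^m)$ with
\[\mathcal R=\{A\in\SO(m):\operatorname{rank}(A-1)\le2\}.\]
We use two known results.
\begin{itemize}
\item Let $T$ be the Thom space of a bundle $\xi$ of positive rank. Stable homotopy classes of maps $N_+\to T$ correspond to bordism classes of immersions into $N$ with normal bundle induced from $\xi$. The correspondence is natural under transverse pullback, and it extends the Pontryagin--Thom construction for embeddings \cite{KS}.
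\item The filtration of $\OO(m)$ by the rank of $A-1$ splits stably \cite{Miller}. In particular, $\mathcal R_+$ is a stable retract of $\SO(m)_+$.
\end{itemize}

\begin{lemma}\label{lem:splitting}
Every $a\in[N,\SO]$ has the form $[p_!R]$, where $p$ is a tubular neighbourhood of an immersed closed hypersurface $\Sigma$, equipped with a plane bundle $K$ and an isomorphism of its normal bundle with $\wedge^2K$.
\end{lemma}

\begin{proof}
The class $[p_!R]$ is invariant under bordism and natural under transverse pullback. So it defines a natural transformation $\Theta$ from stable maps $N_+\to\mathcal R$ to $[N,\SO]$, on closed manifolds $N$. For an ordinary map $h\colon N\to\mathcal R$ we have $\Theta(h)=\iota\circ h$, where $\iota\colon\SO(m)\to\SO$ is the inclusion. Apply $\Theta$ to Miller's retraction. This gives a map $\sigma\colon\SO(m)\to\SO$ such that:
\begin{itemize}
\item[i)] $\sigma\circ g$ lies in the image of $\Theta$ for every $g\colon N\to\SO(m)$;
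\item[ii)] $\sigma\circ h\simeq\iota\circ h$ for every map $h$ from a closed manifold to $\mathcal R$.
\end{itemize}
It is enough to show that, for large $m$, every map $N\to\SO$ factors through $\sigma$ up to homotopy.

Fix a prime $\ell$. We claim that the primitive elements of $H_*(\SO;\Z/\ell)$ of degree at most $m-2$ are spanned by images of classes of closed manifolds mapping to $\mathcal R$.

For $\ell=2$, the homology is the exterior algebra on classes $e_i$, $i\geq 1$, carried by the maps $\R P^i\to\SO$, $u\mapsto r_ur_e$. Here $r_u$ is the reflection along $u$, and $e$ is a fixed vector. The cohomology is polynomial, with one generator in each odd degree \cite[\S3.D]{Hatcher}. The series $e(t)=1+\sum e_it^i$ is group-like and $e(t)^2=1$. So the coefficients $\sum_{i\le k}e_ie_{2k+1-i}$ of $e'(t)e(t)$, with $e_0=1$, are primitive, and they span the primitives. The class $e_ie_j$ is carried by a map $\R P^i\times\R P^j\to\mathcal R$, since $r_ur_er_{u'}r_e$ is a product of two reflections.

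For odd $\ell$, the homology is an exterior algebra on primitive generators of odd degree, so its primitives map isomorphically to its indecomposables. The map $\mathrm U\to\SO$ is onto in homology, because $\SO\to\mathrm U\to\SO$ is homotopic to squaring. The homology of $\mathrm U$ is generated by primitive classes carried by the maps $S^1\times\mathbb CP^j\to\mathrm U$ that rotate one complex line. These maps land in $\mathcal R$. This proves the claim.

In degrees at most $m-2$, the map $\iota_*$ is an isomorphism of coalgebras. By ii) and the claim, $\sigma_*=\iota_*$ on primitives in this range. A non-zero element of least degree in $\ker\sigma_*$ would be primitive. So $\sigma_*$ is injective, and hence bijective, in degrees at most $m-2$. This holds for all $\ell$, so the relative integral homology of $\sigma$ vanishes in these degrees.

Both $\SO(m)$ and $\SO$ are simple spaces. By obstruction theory, the identity of $\SO(m)$ extends over the relative $(m-2)$-skeleton of the mapping cylinder of $\sigma$. The extension is a homotopy section of $\sigma$ over the $(m-3)$-skeleton. Take $m\ge\dim N+3$.
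\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sheets}]
Write $a=[p_!R]$ as in Lemma \ref{lem:splitting}. Let $\kappa$ be a section of $K$ transverse to zero, with zero set $X\subset\Sigma$. The bundle $K\oplus\wedge^2K$ is canonically oriented, and over $X$ it is the normal bundle of $X$ in $N$. On the tubular neighbourhood of $\Sigma$, consider the compactly supported automorphisms
\[x\mapsto\mu(t\kappa+x),\qquad x\in\wedge^2K,\quad t\ge0,\]
of $\R\oplus K\oplus\wedge^2K$. For large $t$ they are supported near $X$, and their direct image is $\theta(X)$. For $t=0$ we get the sum of $R$ on $K$ and the codimension-one model on $\R\oplus\wedge^2K$. So $\theta(X)=a+\theta(\Sigma)$.

The codimension-one model is conjugate to its inverse by $\mathrm{diag}(1,-1)$, so $2\theta(\Sigma)=0$. Hence $a=\theta(X\sqcup\Sigma)$.

The same homotopy for $\mu^{\rm ad}$ starts at $R^2\oplus1$. Hence $\theta^{\rm ad}(X)=2a$.
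\end{proof}

\section{Dirac Existence Theorem}\label{sec:existence}

We first realise a stable class away from finitely many points.

\begin{proposition}\label{prop:stable}
Let $N$ be a connected closed manifold, $a\in[N,\OO]$ and $H$ a closed $3$-form on $N$. There are a finite set $Z\subset N$, and the image $C$ of an immersion of a closed manifold with positive codimension, that have the following property. For all open neighbourhoods $\mathcal Z$ of $Z$ and $\mathcal C$ of $C$, there is a Dirac structure $L$ on a neighbourhood of $N\setminus\mathcal Z$ such that:
\begin{itemize}
\item[a)] the stable class of $L$ on $N\setminus\mathcal Z$ is the restriction of $a$;
\item[b)] some closed form $H'$ cohomologous to $H$ vanishes on $\pr(L)$;
\item[c)] outside $\mathcal C$, $L$ is the cotangent bundle if $\det a=1$, and is the sum of a line field and its annihilator if $\det a=-1$.
\end{itemize}
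\end{proposition}

\begin{proof}
\emph{Sheets and walls.} By Proposition \ref{prop:sheets}, there is a system of sheets $f\colon X\to N$ with $a=\theta(f)$ or $a=\theta(f)+[-1]$, according to the sign of $\det a$. Here $[-1]$ is the class of a constant reflection. After a perturbation, $f$ is self-transverse.

Choose finitely many closed balls $B_k\subset N$ and open sets $O_k\subset X$, indexed by $k\geq 1$, such that:
\begin{itemize}
\item $f$ is injective on $\overline O_k$;
\item $D_k=f^{-1}(B_k)\cap\overline O_k$ is contained in $O_k$;
\item every point of $X$ lies in some $D_k$ and is mapped to the interior of the corresponding $B_k$.
\end{itemize}
Small balls around points of $f(X)$ will do. We call the spheres $\partial B_k$ \emph{walls}. After a perturbation, the sheets and the walls together form a self-transverse immersion $F$. Let $C$ be its image. Apply Lemmas \ref{lem:charts} and \ref{lem:field} to $F$, with $\delta$ small, to obtain $Z$, $p$, $v$ and $\Phi$.

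From now on, $U$ denotes only the part of the tubular neighbourhood that lies over $X$. At $u\in U$, let $V_u\subset T_{p(u)}N$ be the fibre direction, and let $L_u$ be the value of the model $L^\nu$ of Lemma \ref{lem:models}, a Lagrangian subspace for $V_u\oplus\R$.

\smallskip
\emph{Ordering the sheets.} Let $t_k$ be the normal coordinate of the $k$-th wall, negative inside $B_k$. Choose smooth functions $\phi$ and $h$ on $\R$ such that $\phi=1$ on $(-\infty,-\frac12]$, $\phi=0$ on $[\frac12,\infty)$, and $h$ is supported in $(-1,1)$ and positive on $[-\frac12,\frac12]$. Extend $\phi(t_k)$ to a function $\phi_k$ on $N$, by $1$ inside $B_k$ and by $0$ outside. Extend $h(t_k)\partial_{t_k}$ by zero to a vector field $w_k$ on $N$.

For $u\in U$, let $I(u)$ be the set of $k$ such that $u$ lies over $O_k$. Put
\[o(u)=\sum_{k\in I(u)}2^k\phi_k(p(u)),\qquad v_u=v(p(u))+\sum_{k\in I(u)}w_k(p(u)).\]
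For small $\delta$, both are smooth in $u$, because $f(\partial O_k)$ is disjoint from $B_k$. Also for small $\delta$:
\begin{itemize}
\item[i)] distinct points of a fibre of $p$ have disjoint sets $I(u)$;
\item[ii)] for each $u$ there is $k\in I(u)$ with $\phi_k(p(u))=1$.
\end{itemize}
If $\det a=-1$, add to $U$ one more component, a copy of $N$. On it take $p=\mathrm{id}$, $V_u=0$, $L_u=T\R$, $I(u)=\emptyset$, $o=0$ and $v_u=v$, and regard it as always active.

Choose an odd smooth function $\psi$ that equals $1$ on $[1,\infty)$. For $p(u)=p(u')$, set
\[\eps_{uu'}=\psi\big(o(u)-o(u')\big).\]
Define $L$ at $m$ by formula \eqref{eq:product}, with the points $u\in p^{-1}(m)$ as indices and with $V_u$ in place of $TP_i$. Only the active points contribute.

\smallskip
\emph{Integrability.} Let $m\notin\mathcal Z$. Use the coordinates of Lemma \ref{lem:field}: the $x_i$ for the active sheets, the $t_k$ for the active walls, and $z$. Let $Y$ have coordinates $(t,z)$. Near $m$,
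\[v_i=v(z)+\sum_{k\in I_i}h(t_k)\partial_{t_k},\qquad o_i=\mathrm{const}+\sum_{k\in I_i}2^k\phi(t_k),\]
where the $I_i$ are sets of active walls, disjoint by i). Thus the $v_i$ are commuting vector fields on $Y$, and $v_l(o_i)=0$ for $l\ne i$. This gives condition 1) of the Product Lemma.

To check condition 2), suppose that $c\ne0$ satisfies its equations at some point. The $z$-component of $\sum c_iv_i=0$ gives $\sum c_i=0$. The $t$-components show that, if $c_i\neq0$, then $h(t_k)=0$ for all $k\in I_i$. For such $i$ the functions $\phi_k$ that enter $o_i$ take the values $0$ and $1$ only. By i) and ii), the numbers $o_i$ with $c_i\ne0$ are therefore distinct integers. Let $i$ be the index with the largest one. Then
\[c_i\sum_j\eps_{ij}c_j=c_i\sum_{j\ne i}c_j=-c_i^2\ne0,\]
a contradiction. By the Product Lemma, $L$ is a Dirac structure near $m$.

\smallskip
\emph{The stable class.} Embed the spaces $V_u\oplus\R$ with $|u|\le2$ orthogonally in a trivial bundle $W$, as in the definition of $p_!$. Let $\Lambda$ be the sum of the $L_u$ and of the dual of the orthogonal complement. By Lemma \ref{lem:models}, $[\Lambda]=a$.

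Define $\rho\colon W\to TN$ on the summand $V_u\oplus\R$ by $(\xi,c)\mapsto\xi+cv_u$, and by zero on the complement. Let $\eps\in\Gamma(\wedge^2W^*)$ have coefficients $\eps_{uu'}$ on the summands $\R$. To make both smooth, multiply each summand by a cut-off function that is $1$ for $|u|\le1$ and is supported in $|u|<2$. The cut-off has no effect on the push-forward, and $L=\rho_*(e^\eps\Lambda)$. By condition 2) and the isotropy of the $L_u$, we have $e^\eps\Lambda\cap\ker\rho=0$. Lemma \ref{lem:push} gives a).

The space $\pr(L)$ lies in the span of $v$ and the fibre directions of the active sheets and walls. So $d\Phi$ maps it into a line, and b) holds with $H'=\Phi^*H$. Finally, c) holds as soon as $\delta$ is so small that the tubular neighbourhood of $F$ is mapped into $\mathcal C$.
\end{proof}

It remains to pass from the stable class to the homotopy class.

\begin{proof}[Proof of the Dirac Existence Theorem]
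Let $n=\dim M$, and let $L_A$ be the given Lagrangian subbundle. For $n\le2$ it is already integrable, so assume that $n\ge3$. The double $N$ of $M$ retracts onto $M$. Hence $[L_A]$ and the cohomology class of $H$ extend to $N$, and Proposition \ref{prop:stable} provides $Z$ and $C$.

The manifold $M$ has a handle decomposition without $n$-handles. Put the cores in general position in $N$, and isotope $M$ onto a thin neighbourhood of them. We can arrange that $M$ misses $Z$, and that each $(n-1)$-handle contains a \emph{block} $D\times D^1$ that misses $C$, where $D$ is a small disc in the interior of the core. Choose $\mathcal Z$ disjoint from $M$ and $\mathcal C$ disjoint from the blocks. We obtain a Dirac structure $L_{A'}$ on $M$ with the stable class of $L_A$.

The pair $(\OO,\OO(n))$ is $(n-1)$-connected. So, over the union $M'$ of the handles of index at most $n-2$, a stable homotopy between $A$ and $A'$ can be compressed into $\OO(TM)$. After a homotopy of $A$, we may thus assume that $A=A'$ on $M'$ and that the two are stably homotopic relative to $M'$. On each $(n-1)$-handle they then differ by an element of
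\[\ker\big(\pi_{n-1}(\OO(n))\to\pi_{n-1}(\OO)\big).\]
This kernel is generated by the class $\tau$ of the map $S^{n-1}\to\OO(n)$, $u\mapsto r_ur_e$ \cite[\S23]{Steenrod}. We show that $A'$ can be changed by any multiple of $\tau$ inside a block.

Suppose that $\det A=-1$. In the block, $A'=r_e$ for a unit vector field $e$. Trivialise the tangent bundle of the block so that $e$ is constant. Replace $e$ by a map $u\colon D\to S^{n-1}$ of degree $d$ that equals $e$ near $\partial D$. This changes the class by $d\tau$, and every line field is integrable.

Suppose that $\det A=1$, so that $A'=1$ in the block. Use polar coordinates $(r,\omega)$ on a smaller disc in $D$, and let $e$ be the direction of $D^1$. Replace $A'$ by the rotation of the plane $(e,\partial_r)$ through an angle $2\gamma(r)$, where $\gamma=0$ near the centre and $\gamma=\pi$ near the boundary. The result is Dirac by (D2). It is the map $r_ur_e$ with $u=\cos\gamma\,e+\sin\gamma\,\partial_r$, so it represents $\pm\tau$. The opposite rotation represents the opposite class. Several disjoint discs give any multiple.

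After these changes, $L_{A'}$ is a Dirac structure homotopic to $L_A$. In the blocks $\pr(L_{A'})$ has dimension at most two, so $H'$ still vanishes on $\pr(L_{A'})$. By (D3), some $e^BL_{A'}$ is an $H$-twisted Dirac structure.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Punctured manifolds and distributions}

Removing an open ball from a closed manifold, we obtain:

\begin{corollary}
Let $N$ be a connected closed manifold and $H$ a closed $3$-form on $N$. Over the complement of a point, every Lagrangian subbundle of $TN\oplus T^*N$ is homotopic to an $H$-twisted Dirac structure.
\end{corollary}

A distribution $\mathcal D\subset TM$ defines the Lagrangian subbundle $\mathcal D\oplus\mathcal D^0$, which is Dirac exactly when $\mathcal D$ is integrable. The obstructions of Bott and Haefliger disappear once the leaves may change dimension.

\begin{corollary}
On a connected compact manifold with non-empty boundary, $\mathcal D\oplus\mathcal D^0$ is homotopic to a Dirac structure for every distribution $\mathcal D$.
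\end{corollary}

\subsection{Closed manifolds}

The points that had to be removed in Proposition \ref{prop:stable} come from the zeros of the shared vector field. The model $L^{\rm ad}$ does not use that vector field.

\begin{theorem}\label{thm:closed}
Let $N$ be a closed manifold and $H$ a closed $3$-form on $N$. Every element of $2\cdot KO^{-1}(N)$ is the stable class of an $H$-twisted Dirac structure whose leaves are points and products of $2$-spheres.
\end{theorem}

\begin{proof}
Since $2[-1]=0$, the element is $2a$ for some $a\in[N,\SO]$. By Proposition \ref{prop:sheets}, $2a=\theta^{\rm ad}(f')$ for a system of sheets $f'$, which we take to be self-transverse. Choose a tubular structure as in Lemma \ref{lem:charts}, with $\delta$ small.

In each adapted chart, let $L$ be the product of one copy of $L^{\rm ad}$ in each variable $x_i$ with the cotangent bundle in the variables $y$. This is a Dirac structure with the stated leaves. It does not depend on the chart, because it is the push-forward of the sum of the models under the inclusion $\bigoplus V_u\to TN$. As in the proof of Proposition \ref{prop:stable}, Lemma \ref{lem:push} gives $[L]=2a$. The differential of the map $\Phi$ of Lemma \ref{lem:field} kills $\pr(L)$, so (D3) applies with $\Phi^*H$. Applying $e^B$ does not change the leaves.
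\end{proof}

\subsection{Characteristic classes}

Pulling back the primitive generators of $H^*(\SO;\mathbb Q)$ by the stable class defines classes $x_i(L)\in H^{4i-1}(N;\mathbb Q)$. Together they give an isomorphism $KO^{-1}(N)\otimes\mathbb Q\cong\bigoplus_iH^{4i-1}(N;\mathbb Q)$. Theorem \ref{thm:closed} shows that integrability imposes no vanishing on these classes or on their products.

\begin{corollary}
Let $N$ be a closed manifold, $H$ a closed $3$-form, and $c_i\in H^{4i-1}(N;\mathbb Q)$ arbitrary classes. There are an integer $k\ge1$ and an $H$-twisted Dirac structure $L$ with compact leaves such that $x_i(L)=kc_i$ for all $i$. In particular, if some $H^{4i-1}(N;\mathbb Q)$ is non-zero, then infinitely many homotopy classes of Lagrangian subbundles contain $H$-twisted Dirac structures.
\end{corollary}

\end{document}
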